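\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\ct}{\tilde{\chi}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\ord}{ord}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[The Dynamical Oort Conjecture]
{On the Dynamical Oort Conjecture for Postcritically Finite Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a separable postcritically finite rational map in
characteristic $p$ whose iterates have cyclic inertia groups.  The
dynamical Oort conjecture predicts that $f$ lifts to characteristic zero
with the same iterated monodromy group.  We disprove this for every odd
$p$, and prove it for all maps of degree less than $p$.  For $p\geq 5$
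the least degree of a counterexample is exactly $p$.
\end{abstract}


\maketitle


\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and
let $f\in k(z)$ be a separable rational map of degree $d\geq 2$ whose
critical points all have finite orbits.  The iterates of $f$ form a tower
of covers of $\PP^1$, whose Galois group is the geometric iterated
monodromy group of $f$.  We ask when $f$ is the reduction of a map in
characteristic zero with the same group.  If the inertia groups in the
tower are cyclic, then each iterate, viewed by itself as a cover, lifts
with its monodromy group.  This follows from the Oort conjecture, proved
by Obus--Wewers~\cite{OW} and Pop~\cite{Pop}.  Tedeschi's {\em dynamical
Oort conjecture} \cite[Conjecture~1.3]{Ted} predicts that, under the same
hypothesis, one lift of $f$ serves for all the iterates at once.
Pink~\cite{Pink} had proved this for quadratic maps in odd
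characteristic.  Tedeschi showed that additive polynomials, which violate
the hypothesis, have no such lift.

We disprove the conjecture, and for $p\geq 5$ we find the degree in which
it first fails.  For these primes the map
\begin{equation*}
f(z)=\frac{1}{1+2(z^p-z)}
\end{equation*}
is a counterexample.  In Section~\ref{galois} we decide the question for
every map which is a Galois cover of degree $p$.  The hypothesis holds for
such a map exactly when its critical point is not periodic and falls into
a cycle whose multiplier $\lambda$ lies in $\F_p$; the conclusion then
holds exactly when $\lambda=\pm 1$.  The reason is that the wild branch
point becomes two branch points in characteristic zero, and the return map
of the cycle must fix or exchange their images.  In Section~\ref{small} we
prove the conjecture for all maps of degree $d<p$, using a rigidity
statement which is proved in Appendix~\ref{rigidity}.
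Section~\ref{others} gives a counterexample of degree $4$ in
characteristic $3$, and lists some cases that we have not decided.


\section{Notation}

Throughout, $k$, $p$, $f$ and $d$ are as above, $f^n$ is the $n$th iterate
of $f$, and $W$ is the ring of Witt vectors of $k$.  We write $L_n$ for
the splitting field of $f^n(z)-t$ over $k(t)$, and $\Mon(f^n)$ for its
Galois group.  We say that $f$ has {\em cyclic inertia} if all inertia
groups of all the extensions $L_n/k(t)$ are cyclic.

A {\em lift} of $f$ is a map $\ft$ of degree $d$ which reduces to $f$,
defined over a discrete valuation ring $R$ of characteristic zero with
residue field $k$.  Let $K$ be the fraction field of $R$, and let
$\Mon(\ft^n)$ be the Galois group of $\ft^n(z)-t$ over $\Kb(t)$.  Extend
the valuation to $\Kb$, and give $\Kb(t)$ the Gauss valuation, whose
residue field is $k(t)$.  The numerator of $\ft^n(z)-t$ reduces to a
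separable polynomial of the same degree.  So the Gauss valuation is
unramified in the splitting field, with residue field $L_n$, and reduction
of the roots identifies its decomposition group with $\Mon(f^n)$.  In this
way
\begin{equation}
\label{inclusion}
\Mon(f^n)\subseteq\Mon(\ft^n).
\end{equation}
We call the lift {\em faithful} if \eqref{inclusion} is an equality for
every $n$.  This is the notion of geometric IMG-lift in
\cite[Section~4]{Ted}, and the conjecture says that every $f$ with cyclic
inertia has a faithful lift.\footnote{In \cite{Ted} the ground field is
only assumed perfect.  Our counterexamples are defined over finite fields,
and have no faithful lift even over the algebraic closure.  For a map over
a perfect field, our positive results give a lift after extension of that
field.}


\section{Character lifting}
\label{characters}

In this section we find relations which pass from $f$ to any faithful
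lift.  By a {\em character} of a field we mean a continuous homomorphism
from its absolute Galois group to $\Z/p\Z$.

Put $t=f(z)$.  Transfer from $k(z)$ to $k(t)$ gives an operator $f_*$ on
the characters of the rational function field.  If $\chi$ factors through
$\Mon(f^n)$, then the extension of $k(z)$ which it defines lies in
$L_{n+1}$, so $f_*\chi$ factors through $\Mon(f^{n+1})$.  Hence a
character $\chi_1$ of $\Mon(f)$ gives a character
\begin{equation*}
\chi_n=f_*^{\,n-1}\chi_1
\end{equation*}
of $\Mon(f^n)$ for each $n$.  These are analogues of the sign characters
used for quadratic maps in \cite{Pink2}.  The same construction applies to
$\ft$ over $\Kb$.  It takes a different concrete form in the two
characteristics:
\begin{enumerate}
\item
By Artin--Schreier theory, a character of $k(t)$ is the class $[h]$ of a
function $h\in k(t)$ modulo functions of the form $u^p-u$.  Constants have
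trivial class, and $f_*$ is induced by the trace.
\item
Fix a primitive $p$th root of unity in $\Kb$.  By Kummer theory, a
character of $\Kb(t)$ is a nonzero function modulo $p$th powers, or
equivalently a divisor on $\PP^1$ whose coefficients lie in $\F_p$ and sum
to zero.  The support of the divisor is the branch locus of the character.
Here $\ft_*$ is induced by the norm, so it sends each point $(x)$ to
$(\ft(x))$.
\end{enumerate}

\begin{lemma}
\label{relations}
Let $\ft$ be a lift with $\Mon(\ft^n)=\Mon(f^n)$ for some $n$.  Then
$\Mon(\ft)=\Mon(f)$.  If $\ct_1$ and $\chi_1$ are corresponding characters
of these two groups, then $\ct_1,\dots,\ct_n$ satisfy exactly the same
$\F_p$-linear relations as $\chi_1,\dots,\chi_n$.
\end{lemma}

\begin{proof}
The first assertion holds because the decomposition group at level $n$
maps onto the one at level $1$.  When $t=\ft(z)$, the Gauss valuation of
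$\Kb(t)$ has a single extension to $\Kb(z)$, namely the Gauss valuation
in $z$.  It is unramified, with residue extension $k(z)/k(t)$.  So transfer
commutes with restriction to decomposition groups, and $\ct_j$ restricts
to $\chi_j$ for every $j$.  A linear combination of $\ct_1,\dots,\ct_n$ is
a character of $\Mon(\ft^n)$.  By hypothesis, it vanishes if and only if
its restriction to $\Mon(f^n)$ does.
\end{proof}


\section{Galois maps of degree $p$}
\label{galois}

In this section $f$ is a Galois cover of degree $p$.  After a conjugation
its deck group is generated by $z\mapsto z+1$, so $f$ is a M\"obius
function of $z^p-z$, and $\infty$ is its only critical point.  Let
$\lambda$ be the multiplier of the cycle which the orbit of $\infty$
enters.

\begin{proposition}
\label{main}
A postcritically finite Galois map $f$ of degree $p$ has cyclic inertia if
and only if its critical point is not periodic and $\lambda\in\F_p^*$.  In
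that case, $f$ has a faithful lift if and only if $\lambda=\pm 1$.
\end{proposition}

We record two consequences before giving the proof.

\begin{corollary}
\label{counter}
If $p\geq 5$ and $\lambda\in\F_p\setminus\{0,1,-1\}$, then
\begin{equation*}
f(z)=\frac{1}{1+\lambda(z^p-z)}
\end{equation*}
is postcritically finite and has cyclic inertia, but has no faithful lift.
\end{corollary}

\begin{proof}
The critical orbit is $\infty\mapsto 0\mapsto 1\mapsto 1$, and
$f'(1)=\lambda$.
\end{proof}

\begin{corollary}
\label{quadratic}
The dynamical Oort conjecture holds for quadratic maps in every
characteristic.
\end{corollary}

\begin{proof}
For odd $p$ this is Pink's theorem~\cite{Pink}.  For $p=2$, a separable
quadratic map is Galois of degree $p$, and $\F_2^*=\{1\}$.
\end{proof}

The proof of Proposition~\ref{main} takes up the rest of this section.  We
shall use the following description of inertia.  The inertia group of
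$L_n/k(t)$ at a point $v$ is the Galois group of the extension generated by
all conjugates of the local extensions defined by $f^n$ at the points of
$f^{-n}(v)$.


\subsection{If $\infty$ is periodic}

Let $r$ be the period of $\infty$.  The local extension defined by $f^{2r}$
at $\infty$ has degree $p^2$.  It is a tower of two extensions, each
isomorphic to the one defined by $z^p-z$ at $\infty$.  Suppose that $f$ has
cyclic inertia.  Then this extension is Galois, with cyclic group $G$ of
order $p^2$.  Let $H$ be the subgroup of order $p$, and number the
ramification groups from below.  The second ramification group of $z^p-z$
at $\infty$ is trivial, so $G_2\cap H=H_2=1$, whence $G_2=1$.  But $G=G_1$,
and $G_1/G_2$ has exponent dividing $p$.  This contradiction shows that $f$
does not have cyclic inertia.


\subsection{If $\infty$ is not periodic}
\label{inertia}

Conjugating by a translation, we arrange that $f(\infty)=0$.  Then
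\begin{equation}
\label{normal}
f(z)=\frac{1}{a(z^p-z)+b},\qquad f'(z)=af(z)^2,
\end{equation}
with $a\neq 0$.  The points $v_n=f^n(\infty)$, for $n\geq 1$, are finite
and not critical.  Let $\ell$ be the least index for which $v_\ell$ is
periodic, and let $r$ be its period.  Thus
$\lambda=(f^r)'(v_\ell)\neq 0$.

The equation $f(z)=t$ reads $z^p-z=1/(at)-b/a$, so $\chi_1=[1/(at)]$ is a
nonzero character of $\Mon(f)$.  The trace of $c/(z-v_n)$ is regular away
from $v_{n+1}$, and its polar part there is $cf'(v_n)/(t-v_{n+1})$.  Hence
\begin{equation}
\label{chin}
\chi_n=\left[\frac{c_n}{t-v_n}\right],\qquad
c_1=\frac1a,\qquad c_{n+1}=c_nf'(v_n).
\end{equation}
In particular every $\chi_n$ is nonzero, and $c_{n+r}=\lambda c_n$ for
$n\geq\ell$.

An orbit passes through $\infty$ at most once.  So each nontrivial local
extension defined by an iterate of $f$ is isomorphic to the one defined by
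some $f^n$ at $\infty$.  Since $f^{n-1}$ is a local isomorphism from $0$ to
$v_n$, this is the Artin--Schreier extension of $k((t-v_n))$ attached to
$c_n/(t-v_n)$.  A function with a simple pole has nontrivial local class.
So the inertia group of the tower at $v$ is dual to the $\F_p$-span of those
$c_n$ for which $v_n=v$.  There is at most one such $n$ when $v$ is outside
the cycle.  When $v$ is in the cycle, these $c_n$ form a geometric
progression with ratio $\lambda$.  Therefore $f$ has cyclic inertia if and
only if $\lambda\in\F_p^*$.


\subsection{If $f$ has a faithful lift}

Suppose that $\lambda\in\F_p^*$ and that $\ft$ is a faithful lift.  Then
$\ft$ is a cyclic cover of degree $p$ in characteristic zero, so by the
Riemann--Hurwitz formula it has exactly two branch points $x_1,y_1$.  Put
$x_{n+1}=\ft(x_n)$ and $y_{n+1}=\ft(y_n)$.  There is a $c\in\F_p^*$ such
that, for every $n$,
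\begin{equation*}
\ct_n=c\bigl((x_n)-(y_n)\bigr).
\end{equation*}
By \eqref{chin} we have $\chi_{\ell+r}=\lambda\chi_\ell\neq 0$.  So
Lemma~\ref{relations} shows that $x_\ell\neq y_\ell$, and that
\begin{equation*}
(x_{\ell+r})-(y_{\ell+r})=\lambda\bigl((x_\ell)-(y_\ell)\bigr)
\end{equation*}
as divisors with coefficients in $\F_p$.  Every coefficient on the left is
$0$, $1$ or $-1$.  Hence $\lambda=\pm1$.

This argument used equality in \eqref{inclusion} only for $n=\ell+r$.  So
for the maps in Corollary~\ref{counter}, every lift already satisfies
$|\Mon(\ft^3)|>|\Mon(f^3)|$.


\subsection{If $\lambda=\pm1$}

We first construct a lift whose two branch points behave as above, and
then check that it is faithful.  Let $\zeta$ be a primitive $p$th root of
unity over $W$, let $\pi=\zeta-1$, and let
\begin{equation*}
\psi(z)=\frac{(1+\pi z)^p-1}{\pi^p}.
\end{equation*}
This is the deformation of Sekiguchi, Oort and Suwa~\cite{SOS}: it is a
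monic polynomial over $W[\zeta]$ with $\psi(z)\equiv z^p-z\pmod{\pi}$.  Let
$\Lambda$ be the completion of $W[\zeta][A,B]$ at the closed point
$\pi=0$, $A=a$, $B=b$.  It is a local ring of dimension $3$.  Over
$\Lambda$ consider the map
\begin{equation*}
g(z)=\frac{1}{A\psi(z)+B},
\end{equation*}
whose branch points are $x_1=0$ and $y_1=\pi^p/(\pi^pB-A)$.  Put
$x_{n+1}=g(x_n)$ and $y_{n+1}=g(y_n)$.  These lie in $\Lambda$, since the
points $v_n$ are finite.  Taylor's formula gives
\begin{equation*}
g(x_n+\pi^p\tau)\equiv x_{n+1}+\pi^p\tau g'(x_n)\pmod{\pi^{2p}}
\end{equation*}
for $\tau\in\Lambda$.  (This is the linearization with which desJardins and
Zieve \cite[Section~3]{dJZ} lift cycles modulo prime powers.)  It follows
that $y_n=x_n+\pi^p\tau_n$, where the $\tau_n$ are units of $\Lambda$ and
$\tau_{n+1}\equiv g'(x_n)\tau_n\pmod{\pi}$.

We impose two equations:
\begin{enumerate}
\item
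If $\lambda=1$, we require $x_{\ell+r}=x_\ell$ and
$\tau_{\ell+r}=\tau_\ell$.  Then $g^r$ fixes $x_\ell$ and $y_\ell$.
\item
If $\lambda=-1\neq 1$, we require $x_{\ell+r}=y_\ell$ and
$\tau_{\ell+r}=-\tau_\ell$.  Then $g^r$ exchanges $x_\ell$ and $y_\ell$.
\end{enumerate}
In either case the equations reduce modulo $\pi$ to
\begin{equation*}
g^r(x_\ell)=x_\ell,\qquad (g^r)'(x_\ell)=\lambda,
\end{equation*}
which hold at $(a,b)$.  So the resulting quotient $\Lambda'$ of $\Lambda$
has dimension at least $1$.  The reduced equations define a scheme of
finite type over $\F_p$, inside the open subset of the $(A,B)$-plane where
$A\neq0$ and $x_1,\dots,x_{\ell+r}$ are finite.  By Lemma~\ref{isolated}
below, this scheme has dimension zero.  Hence $\Lambda'/\pi\Lambda'$ is
Artinian, and $\Lambda'$ is finite over $W$.  Divide $\Lambda'$ by a prime
ideal with one-dimensional quotient, and normalize.  We obtain a complete
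discrete valuation ring $R$ of characteristic zero with residue field $k$,
over which $g$ becomes a lift $\ft$ of $f$.  For this lift the unordered
pair $\{x_n,y_n\}$ depends only on the point $v_n$.

Now let $O$ be the completed local ring of $\PP^1_R$ at a closed point $v$.
Every element $1+\pi^pc$, with $c\in O$, is a $p$th power in $O$, because
$\psi(z)=c$ has a solution by Hensel's lemma.  The pullback to $O$ of any
iterate of $\ft$ is a product of rings, each a power series ring in one
variable over $R$.  As in Section~\ref{inertia}, a factor is either $O$
itself or the extension $O_j$ defined by $\ft^j$ at the closed point
$\infty$, for some $j$ with $v_j=v$.  We claim that the fraction field of
$O_j$ is obtained from that of $O$ by adjoining a $p$th root of
\begin{equation*}
\frac{t-y_j}{t-x_j}.
\end{equation*}
For $j=1$ this holds because $\ft(z)=t$ can be written as
\begin{equation*}
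(1+\pi z)^p=\left(1-\frac{\pi^pB}{A}\right)\frac{t-y_1}{t-x_1}.
\end{equation*}
To pass from $j$ to $j+1$, note that $t=\ft(u)$ is an isomorphism of
completed local rings from $v_j$ to $v_{j+1}$.  The difference quotient
$\Delta(u,x)=(\ft(u)-\ft(x))/(u-x)$ is a unit there, and
\begin{equation*}
\frac{t-y_{j+1}}{t-x_{j+1}}=
\frac{u-y_j}{u-x_j}\cdot\frac{\Delta(u,y_j)}{\Delta(u,x_j)}.
\end{equation*}
The last factor is congruent to $1$ modulo $\pi^p$, so it is a $p$th power.
This proves the claim.

Thus all the rings $O_j$ with $v_j=v$ have the same fraction field, and it
is Galois over that of $O$.  Being normal, they are all the same ring.  Let
$Y$ be the normalization of $\PP^1_R$ in the splitting field of
$\ft^n(z)-t$ over $K(t)$, and let $G$ be the Galois group of this field.
Since $R$ is excellent, normalization commutes with completion.  So the
completed local rings of $Y$ at closed points are power series rings over
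$R$, and $Y$ is smooth over $R$.  Its special fiber is connected, because
$Y$ is connected and proper and $R$ is complete.  The special fiber is
therefore irreducible, so the decomposition group of the Gauss valuation is
all of $G$.  Hence $|G|=|\Mon(f^n)|$.  As $\Mon(\ft^n)\subseteq G$, we have
equality in \eqref{inclusion}.  So $\ft$ is faithful, and
Proposition~\ref{main} follows once we have the next lemma.

\begin{lemma}
\label{isolated}
Let $a\neq0$ and $b$ lie in a field of characteristic $p$, and define $f$
by \eqref{normal}.  Suppose that the orbit of $0$ avoids $\infty$ and ends
in a cycle whose multiplier is a root of unity.  Then $a$ and $b$ are
algebraic over $\F_p$.
\end{lemma}

\begin{proof}
If not, then $\F_p(a,b)$ has an absolute value for which either $|a|<1$, or
$|a|=1$ and $|b|>1$.  Put $s=|a|^{-1/(p+1)}\geq1$, and let $\mu$ be the
geometric mean of $|z|$ over the cycle.  By \eqref{normal} the multiplier is
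the product of $az^2$ over the cycle.  So $\mu=|a|^{-1/2}\geq s$, with strict
inequality if $|a|<1$.

Suppose that $|b|\leq 1/s$.  Then $|a|<1$, so $\mu>s$.  Whenever $|z|>s$ we
have
\begin{equation*}
|f(z)|=\frac{1}{|a||z|^p}=\frac{s^{p+1}}{|z|^p}<\frac{s^2}{|z|}<s.
\end{equation*}
Pairing each such point of the cycle with its successor, we get $\mu\leq s$,
a contradiction.

Suppose instead that $|b|>1/s$.  For $|z|\leq s$ we have
$|a(z^p-z)|\leq 1/s$, so $|f(z)|=1/|b|<s$.  This applies along the whole
orbit of $0$.  So $\mu<s$, which is again a contradiction.
\end{proof}


\section{Maps of degree less than $p$}
\label{small}

When $d<p$ the group $\Mon(f^n)$ lies in an iterated wreath product of
copies of the symmetric group $S_d$.  So its order is prime to $p$, and $f$
automatically has cyclic inertia.  We will show that the conclusion of the
conjecture is automatic too.

\begin{proposition}
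\label{lowdegree}
Every postcritically finite map of degree $d<p$ has a faithful lift.
\end{proposition}

Together with Corollary~\ref{counter}, this gives:

\begin{corollary}
For $p\geq5$, the least degree of a counterexample to the dynamical Oort
conjecture in characteristic $p$ is $p$.
\end{corollary}

Say that a map is {\em of Latt\`es type} if its critical points are simple
and its postcritical set consists of four points, none of them critical.
We shall need the following form of Thurston's rigidity theorem, which is
proved in Appendix~\ref{rigidity}.

\begin{proposition}
\label{rigid}
Let $\KK$ be an algebraically closed field of characteristic $p$, complete
for a nontrivial absolute value.  Let $F\in\KK(z)$ be postcritically finite
of degree $d$, where $2\leq d<p$.  Then either $F$ has potentially good
reduction, or $F$ is of Latt\`es type.
\end{proposition}

The passage from rigidity to lifting by a dimension count is the one used
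by Pink~\cite{Pink} for $d=2$.

\begin{proof}[Proof of Proposition~\ref{lowdegree}]
It is enough to find a lift $\ft$ over a complete $R$, and a finite union
$\Sigma$ of disjoint sections of $\PP^1_R$, such that
$\ft(\Sigma)\subseteq\Sigma$ and $\ft$ is \'etale over
$U=\PP^1_R\setminus\Sigma$.  For then every $\ft^n$ is finite \'etale over
$U$, with monodromy group of order prime to $p$.  By Grothendieck's theorem
\cite[Expos\'e~XIII, \S2]{SGA}, specialization identifies the prime-to-$p$
fundamental groups of $U_{\Kb}$ and $U_k$.  So $\ft$ is faithful.

Suppose first that $f$ is not of Latt\`es type.  Let $S$ consist of the
critical and postcritical points of $f$, and let $e_s$ be the local degree
of $f$ at $s\in S$.  Let $X$ be the $W$-scheme whose points are maps $g$ of
degree $d$, together with distinct points $x_s$ indexed by $S$, such that
the divisor $g^*(x_{f(s)})$ contains $e_s(x_s)$ for every $s$.  It is cut
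out locally, in a smooth $W$-scheme of relative dimension $2d+1+|S|$, by
\begin{equation*}
\sum_{s\in S}e_s=|S|+2d-2
\end{equation*}
equations.  So the completed local ring $\Lambda$ of $X$ at the point given
by $f$ has dimension at least $4$.

By the Riemann--Hurwitz formula, the map $g$ at any point of $X$ has
ramification divisor $\sum(e_s-1)(x_s)$.  So it is postcritically finite and
not of Latt\`es type, and it determines the $x_s$ up to finitely many
choices.  The moduli space $M_d$ of maps of degree $d$ is affine, and its
geometric points are the conjugacy classes~\cite{Sil}.  Suppose that some
curve in the special fiber $X_k$ has nonconstant image in $M_d$.  Then a
regular function on $M_d$ has a pole at some place of this curve.  At that
place the generic member of the family does not have potentially good
reduction, which contradicts Proposition~\ref{rigid}.  So $X_k$ meets only
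finitely many conjugacy classes, and $\dim X_k\leq3$.

Hence $p$ is not nilpotent in $\Lambda$, and $\Lambda$ has a quotient which
is a one-dimensional domain of characteristic zero.  Its normalization is
the required ring $R$, and the points $x_s$ give $\Sigma$.

Now suppose that $f$ is of Latt\`es type.  Let $P$ and $C$ be the reduced
divisors of postcritical and critical points.  Then $f^*P\geq P+2C$, and
both sides have degree $4d$, so they are equal.  Let $E\to\PP^1$ be the
double cover branched along $P$, with origin above a point of $P$; note that
$p$ is odd.  Since $f^*P\equiv P\pmod 2$, the map $f$ is induced by a
morphism $\phi\colon E\to E$.  Write $\phi=\alpha+\beta$, where $\alpha$ is
an endomorphism and $\beta=\phi(0)\in E[2]$.  By Deuring's
theorem~\cite{Deu}, an elliptic curve together with one endomorphism lifts
to characteristic zero.  Let $\tilde E$ over $R$ be such a lift of
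$(E,\alpha)$.  The point $\beta$ lifts as well, since $\tilde E[2]$ is
\'etale.  The resulting lift of $\phi$ is \'etale and commutes with $-1$.  So
it induces a lift of $f$ on $\tilde E/{\pm1}\cong\PP^1_R$, and we take for
$\Sigma$ the image of $\tilde E[2]$.
\end{proof}


\section{Small primes}
\label{others}


\subsection{A quartic map in characteristic 3}

Proposition~\ref{main} gives no counterexample when $p=3$, but
Lemma~\ref{relations} gives one in degree $4$.  Let $i\in\F_9$ satisfy
$i^2=-1$, and put
\begin{equation*}
f(z)=iz+\frac{1}{z^3}.
\end{equation*}
We claim that $f$ has cyclic inertia but no faithful lift.

The only critical point is $0$, which has local degree $3$ and maps to the
fixed point $\infty$.  For $u=1/z$, the equation $f(z)=t$ becomes
$u^4-tu+i=0$.  Its cubic resolvent $y^3-iy-t^2$ is irreducible over $k(t)$
and has constant discriminant.  So $\Mon(f)$ is the alternating group $A_4$.
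After rescaling $y$, the resolvent gives a character $\chi_1=[ct^2]$ of this
group, with $c\in k^*$.

The inertia group at $\infty$ has orbits of sizes $3$ and $1$, so it has
order $3$, and $\chi_1$ is injective on it.  Thus the local extension
defined by $f$ at $0$ is the one attached to $ct^2$.  At the fixed point
$\infty$, the substitution $t=f(z)$ is a local isomorphism, and $t^2+z^2$ is
regular.  So the local extension defined by $f^n$ at $0$ is attached to
$(-1)^{n-1}ct^2$, and is the same for all $n$.  Hence $f$ has cyclic
inertia.  Also, the squares of the roots of $iz^4-tz^3+1$ sum to $-t^2$, so
\begin{equation*}
\chi_2=-\chi_1.
\end{equation*}

Suppose that $\ft$ is a faithful lift.  Each nontrivial element of $A_4$
contributes $2$ to the Riemann--Hurwitz total $2d-2=6$, so $\ft$ has exactly
three branch points $b_1,b_2,b_3$.  The nonzero divisor $\ct_1$ is supported
on them.  If its support had only two points, then the cubic extension of
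$\Kb(t)$ which it defines would be a rational function field.  Any
extension of the Gauss valuation to this field would then have a rational
function field over $k$ as its residue field.  But that residue field is
the function field of $y^3-iy=t^2$, which has genus $1$.  So the support has
three points, and since the coefficients sum to zero,
\begin{equation*}
\ct_1=\pm\bigl((b_1)+(b_2)+(b_3)\bigr).
\end{equation*}
By Lemma~\ref{relations}, $\ft_*\ct_1=-\ct_1$.  Comparing supports, we see
that $\ft$ permutes $b_1,b_2,b_3$.  But then $\ft_*\ct_1=\ct_1$, a
contradiction.


\subsection{Cases left open}

The conjecture therefore fails in every odd characteristic.  In
characteristic $3$ the least degree of a counterexample is $3$ or $4$, and
we have not determined which.  In characteristic $2$ we have proved the
conjecture for quadratic maps, and we do not know whether it fails in some
higher degree.  All of our counterexamples are wildly ramified, and we have
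not decided whether every tamely ramified postcritically finite map of
degree $d\geq p$ has a faithful lift.


\appendix

\section{Rigidity in degree less than $p$}
\label{rigidity}

We prove Proposition~\ref{rigid}.  Over the complex numbers, rigidity is due
to Thurston~\cite{DH}.  In positive characteristic it has been proved for
quadratic maps \cite{BIJL,Pink}, and for polynomials of degree less than
$p$; see \cite{Levy} and the discussion in \cite{Ing}.  We know of no
published proof for all rational maps of degree less than $p$, so we include
one.  The plan of combining a degeneration whose Julia set lies in a segment
with the constancy of the multipliers is taken from the proof by Ji and
Xie~\cite{JX} of McMullen's theorem over the complex numbers.
Lemma~\ref{livsic} is a non-archimedean analogue of Liv\v{s}ic's
theorem~\cite{Liv}, and the recognition of Latt\`es maps by a quadratic
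differential follows \cite{DH}.

We use two known results.
\begin{enumerate}
\item
(Benedetto, Ingram, Jones and Levy \cite[Corollary~1.7]{BIJL}.)  If a
postcritically finite map has degree $d$ and is defined over a field of
characteristic $p>d$, then the multipliers of all its cycles are algebraic
over $\F_p$.
\item
(Favre and Rivera-Letelier \cite[Corollaire~D]{FRL}.)  Let $F\in\KK(z)$ have
degree at least $2$, and be tame on the Berkovich line, as it is when its
degree is less than $p$.  Suppose that $F$ has no repelling cycle in
$\PP^1(\KK)$ and does not have potentially good reduction.  Then there are
closed segments $I,I_1,\dots,I_\nu$ in the Berkovich line, containing no
classical point, such that $\nu\geq2$,
\begin{equation*}
F^{-1}(I)=I_1\cup\dots\cup I_\nu\subseteq I,
\end{equation*}
and $F$ maps each $I_j$ affinely onto $I$, expanding lengths by a factor
$d_j\geq2$.
\end{enumerate}
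Let $F$ be as in Proposition~\ref{rigid}, and assume that it does not have
potentially good reduction.  By (1) it has no repelling cycle in
$\PP^1(\KK)$, so (2) applies.


\subsection{Branches}

The segments $I_j$ have disjoint interiors.  There are $\nu^2\geq4$
corresponding segments for $F^2$, so one of those lies in the interior of
$I$.  Its endpoints map to the endpoints of $I$, which are therefore of type
$2$ or $3$.  So in a suitable coordinate the interior of $I$ is the skeleton
of an open annulus
\begin{equation*}
A=\{\rho_0<|z|<\rho_1\}.
\end{equation*}
The preimage of the boundary of $A$ is the set of endpoints of the $I_j$.
Hence $F^{-1}(A)$ is the disjoint union of the open annuli $A_j\subseteq A$
whose skeletons are the interiors of the $I_j$.  We number them in order of
increasing radius.  The map $F\colon A_j\to A$ is finite of degree $d_j$, so
\begin{equation}
\label{sum}
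d_1+\dots+d_\nu=d<p.
\end{equation}

For an open annulus $B\subseteq A$ centered at $0$, let $U(B)$ be the group
of analytic functions $u$ on $B$ with $|u-1|<1$ at every point.  If
$p\nmid m$, then each such $u$ has a unique $m$th root in $U(B)$, and
$|u^{1/m}-1|=|u-1|$.

A {\em branch} is a composite $g\colon A_g\to A$ of one or more of the maps
$F\colon A_j\to A$.  It has the form $g(z)=cz^mu(z)$, where $c\in\KK^*$,
$u\in U(A_g)$, and $|m|\geq2$ is the degree of $g$.  By \eqref{sum},
$p\nmid m$.  So
\begin{equation}
\label{dlog}
g^*(dz/z)\in m\,U(A_g)\,dz/z.
\end{equation}
If $A_g=\{\rho_0'<|z|<\rho_1'\}$, put
$\theta_g=\max\{\rho_0/\rho_0',\,\rho_1'/\rho_1\}\leq1$.  We call $g$
{\em interior} if $\theta_g<1$.  We have just seen that an interior branch
exists.


\subsection{An invariant form}

Let $\Omega$ be the set of forms $u\,dz/z$ with $u\in U(A)$, taken up to
scalar multiples.  We write $\omega\sim\eta$ when two forms are
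proportional.  Define the distance between $\omega,\eta\in\Omega$ to be the
supremum norm on $A$ of the nonconstant part of the Laurent series of
$\omega/\eta\in U(A)$.  This equals $\inf_c\sup_A|c\,\omega/\eta-1|$, and it
makes $\Omega$ a complete ultrametric space of diameter at most $1$.

Let $g$ be a branch and let $\omega\in\Omega$.  By \eqref{dlog} we have
$\omega\sim u\,g^*(dz/z)$ on $A_g$, for some $u\in U(A_g)$.  Writing $N_g$
for the norm along $g$, we define
\begin{equation*}
E_g\omega=N_g(u)^{1/|m|}\,dz/z\in\Omega.
\end{equation*}
These operators have three properties:
\begin{enumerate}
\item[(a)]
$E_{g\circ h}=E_gE_h$, by transitivity of norms.
\item[(b)]
If $\eta\in U(B)\,dz/z$ and $\omega\sim g^*\eta$ on $g^{-1}(B)$, then
$E_g\omega\sim\eta$ on $B$.  This holds because $N_g(v\circ g)=v^{|m|}$.
\item[(c)]
$E_g$ multiplies distances by at most $\theta_g$.  For, restriction from $A$
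to $A_g$ multiplies the supremum norm of a Laurent series without constant
term by at most $\theta_g$, and taking norms and roots does not increase
$\sup|u-1|$.
\end{enumerate}
So for an interior branch $g$ the operator $E_g$ has a unique fixed point
$\omega_g$.  In Lemma~\ref{livsic} below we show that
\begin{equation}
\label{invariant}
g^*\omega_g\sim\omega_g\quad\text{on } A_g.
\end{equation}

Granting this, we show that a single form serves for every branch.  Fix an
interior branch $g$, and put $\omega=\omega_g$.  Since $g$ expands the
skeleton of $A_g$ over that of $A$, it maps some circle $|z|=\rho$ to itself.
Let $h$ be one of the maps $F\colon A_j\to A$.  For $n\geq1$ the branch
$g^n\circ h$ is interior.  Let $\omega_n$ be its fixed form, and put
$\eta_n=E_h\omega_n$.  By (a) we have $\omega_n=E_g^n\eta_n$.  So by (c) the
distance from $\omega_n$ to $\omega$ is at most $\theta_g^n$, and $\eta_n$
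converges to $\eta=E_h\omega$.

By \eqref{invariant}, $\omega_n\sim h^*(g^n)^*\omega_n$ on
$h^{-1}(A_{g^n})$.  So (b) gives
\begin{equation}
\label{eta}
\eta_n\sim(g^n)^*\omega_n\quad\text{on } A_{g^n}.
\end{equation}
It follows that $h^*\eta_n\sim\omega_n$ on $h^{-1}(A_{g^n})$, and hence on all
of $A_j$.  In the limit, $h^*\eta\sim\omega$.  Next, $(g^n)^*\omega\sim\omega$
on $A_{g^n}$, so \eqref{eta} shows that $\eta_n/\omega$ is proportional there
to $(\omega_n/\omega)\circ g^n$.  Thus $\eta_n/\omega$ is within $\theta_g^n$
of a constant on the circle $|z|=\rho$.  In the limit, $\eta\sim\omega$.

We have shown that, for each $j$, there is a constant $\gamma_j$ with
\begin{equation}
\label{gamma}
F^*\omega=\gamma_j\omega\quad\text{on } A_j.
\end{equation}
By \eqref{dlog}, $\gamma_j$ is a unit whose residue is $\pm d_j$.


\subsection{Extension to the whole line}

Put $q=\omega^2$, a quadratic differential on $A$.  By \eqref{gamma}, the
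trace of $q$ along $F\colon A_j\to A$ is $d_j\gamma_j^{-2}q$, and the
coefficient $d_j\gamma_j^{-2}$ has residue $1/d_j$.  Note that the trace of a
quadratic differential with at most simple poles again has at most simple
poles.  Indeed, in local coordinates with $t=z^e$ and $p\nmid e$, such a
differential is $(dt/t)^2$ times a function vanishing at $z=0$, and the trace
of this function vanishes at $t=0$.

The complement of $A$ consists of two closed discs.  The complement of
$A_1\cup\dots\cup A_\nu$ consists of $\nu+1$ connected pieces, namely two
closed discs and the $\nu-1$ closed annuli between consecutive $A_j$.  These
pieces map alternately to the two discs complementary to $A$.  Let $D$ be the
image of the piece between $A_1$ and $A_2$, and let $D'$ be the other disc.
The union of this piece with $A_1$ and $A_2$ lies in $A$, and $F$ maps it
finitely onto $A\cup D$.  The trace of $q$ along this map is meromorphic on
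$A\cup D$, with at most simple poles.  On $A$ it is $q$ times a constant with
residue
\begin{equation*}
\frac1{d_1}+\frac1{d_2}=\frac{d_1+d_2}{d_1d_2},
\end{equation*}
which is nonzero by \eqref{sum}.  So $q$ extends to $A\cup D$ with at most
simple poles.

Now take the next piece in the direction of $D$.  It maps to $D'$, and its
union with the one or two adjacent annuli $A_j$ lies in $A\cup D$.  The trace
of $q$ from this union is defined on $A\cup D'$.  On $A$ it is $q$ times a
constant with residue $1/d_j$ or $1/d_j+1/d_{j+1}$, which is again nonzero.
So $q$ extends to all of $\PP^1$, and is a rational quadratic differential
with at most simple poles.  By \eqref{gamma}, $F^*q=\gamma_1^2q$ everywhere.

Put $n(x)=\ord_x(q)+2\geq1$, and let $e_x$ be the local degree of $F$ at $x$.
Then
\begin{equation*}
n(x)=e_x\,n(F(x)).
\end{equation*}
The finite set of points with $n(x)>2$ contains its own preimage.  So $F$
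permutes it, with local degree $d$ at each of its points, and the displayed
equation forces it to be empty.  Thus $q$ has no zeros, and its poles form a
set $P$ of four points.  The same equation shows that $F(P)\subseteq P$, that
the critical points of $F$ are the points of $F^{-1}(P)\setminus P$, and that
they are simple.  Finally, every point of $P$ is postcritical, since otherwise
it would have $d^j$ distinct preimages under $F^j$ for every $j$, all lying
in $P$.  So $F$ is of Latt\`es type.  This proves Proposition~\ref{rigid},
apart from \eqref{invariant}.

\begin{lemma}
\label{livsic}
If $g$ is an interior branch, then $g^*\omega_g\sim\omega_g$ on $A_g$.
\end{lemma}

\begin{proof}
Rescale $z$ so that $g(z)=z^mu(z)$ with $u\in U(A_g)$.  Then $g$ maps the
circle $|z|=1$ to itself, with reduction $z^m$.  By \eqref{dlog} the function
\begin{equation*}
\varphi=\frac{g^*\omega_g}{m\,\omega_g}
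\end{equation*}
lies in $U(A_g)$, and the equation $E_g\omega_g=\omega_g$ says that
$N_g(\varphi)$ is constant.  If $x$ is a fixed point of $g^n$ on the circle,
its multiplier is $m^n\prod_{i=0}^{n-1}\varphi(g^i(x))$.  This is algebraic
over $\F_p$, and the product has residue $1$.  Hence
\begin{equation}
\label{product}
\prod_{i=0}^{n-1}\varphi(g^i(x))=1.
\end{equation}

Suppose that $\varphi\neq1$.  Write $\varphi=1+\epsilon h$, where
$0<|\epsilon|<1$ and $h$ has supremum norm $1$ on the circle.  The reduction
of $h$ is a nonzero Laurent polynomial $\sum_a h_az^a$ over the residue field
of $\KK$.  The reduction of $(N_g(\varphi)-1)/\epsilon$ is
$|m|\sum_a h_{am}z^a$, and it is constant.  So $h_a=0$ whenever $a$ is a
nonzero multiple of $m$.

Take $n$ large and prime to $p$, and let $N$ be the prime-to-$p$ part of
$|m^n-1|$.  The $p$-part of $m^n-1$ divides $m^{p-1}-1$, so $N$ is at least a
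fixed positive multiple of $|m|^n$.  Each $N$th root of unity $\xi$ in the
residue field is a zero of the reduction of $g^n(z)/z-1$, so it is the
residue of a fixed point of $g^n$.  By \eqref{product},
\begin{equation}
\label{vanish}
nh_0+\sum_{a\neq0}\ \sum_{i=0}^{n-1}h_a\,\xi^{am^i}=0.
\end{equation}

Consider the exponents $am^i$ with $a\neq0$, $h_a\neq0$ and $0\leq i<n$.  They
are nonzero modulo $N$, since $m$ is a unit modulo $N$ and $|a|<N$.  We claim
that they are also distinct modulo $N$.  Suppose that
$am^i\equiv a'm^{i'}\pmod N$.  We have $m^n\equiv1\pmod N$.  So, after
exchanging the two sides if necessary, $am^j\equiv a'\pmod N$, where
$0\leq j\leq n/2$ and $j\equiv i-i'\pmod n$.  For large $n$ we have
$|am^j-a'|<N$, so $am^j=a'$.  Since $m\nmid a'$, this gives $j=0$, so $a=a'$
and $i=i'$.

Now \eqref{vanish} and the linear independence of characters of the group of
$N$th roots of unity show that every $h_a$ is zero.  This contradiction proves
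that $\varphi=1$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BIJL}
R.~Benedetto, P.~Ingram, R.~Jones and A.~Levy,
{\em Attracting cycles in $p$-adic dynamics and height bounds for
postcritically finite maps}, Duke Math. J. {\bf 163} (2014), 2325--2356.

\bibitem{dJZ}
D.~L. desJardins and M.~E. Zieve,
{\em On the structure of polynomial mappings modulo an odd prime power},
arXiv:math/0103046.

\bibitem{Deu}
M.~Deuring,
{\em Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper},
Abh. Math. Sem. Univ. Hamburg {\bf 14} (1941), 197--272.

\bibitem{DH}
A.~Douady and J.~H. Hubbard,
{\em A proof of Thurston's topological characterization of rational
functions}, Acta Math. {\bf 171} (1993), 263--297.

\bibitem{FRL}
C.~Favre and J.~Rivera-Letelier,
{\em Rigidit\'e, expansion et entropie en dynamique non-archim\'edienne},
arXiv:2504.20280.

\bibitem{SGA}
A.~Grothendieck,
{\em Rev\^etements \'etales et groupe fondamental (SGA 1)},
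Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem{Ing}
P.~Ingram,
{\em Post-critically finite polynomials in characteristic $p$},
arXiv:2610.15648.

\bibitem{JX}
Z.~Ji and J.~Xie,
{\em Homoclinic orbits, multiplier spectrum and rigidity theorems in complex
dynamics}, Forum Math. Pi {\bf 11} (2023), e11.

\bibitem{Levy}
A.~Levy,
{\em An algebraic proof of Thurston's rigidity for maps with a
superattracting cycle}, arXiv:1201.1969.

\bibitem{Liv}
A.~N. Liv\v{s}ic,
{\em Cohomology of dynamical systems},
Izv. Akad. Nauk SSSR Ser. Mat. {\bf 36} (1972), 1296--1320.

\bibitem{OW}
A.~Obus and S.~Wewers,
{\em Cyclic extensions and the local lifting problem},
Ann. of Math. {\bf 180} (2014), 233--284.

\bibitem{Pink}
R.~Pink,
{\em Finiteness and liftability of postcritically finite quadratic morphisms
in arbitrary characteristic}, arXiv:1305.2841.

\bibitem{Pink2}
R.~Pink,
{\em Profinite iterated monodromy groups arising from quadratic polynomials},
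arXiv:1307.5678.

\bibitem{Pop}
F.~Pop,
{\em The Oort conjecture on lifting covers of curves},
Ann. of Math. {\bf 180} (2014), 285--322.

\bibitem{SOS}
T.~Sekiguchi, F.~Oort and N.~Suwa,
{\em On the deformation of Artin--Schreier to Kummer},
Ann. Sci. \'Ecole Norm. Sup. {\bf 22} (1989), 345--375.

\bibitem{Sil}
J.~H. Silverman,
{\em The space of rational maps on $\PP^1$},
Duke Math. J. {\bf 94} (1998), 41--77.

\bibitem{Ted}
D.~Tedeschi,
{\em A dynamical lifting problem for additive polynomials},
arXiv:2604.08795.

\end{thebibliography}

\end{document}
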